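\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The harmonic Frobenius and valuations of multiple harmonic sums]{The fixed point of the harmonic Frobenius and the $p$-adic valuations of cyclotomic multiple harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao conjectured that, for each prime $p$ and each index, only finitely many multiple harmonic sums are $p$-integral. For every $p$, we prove this for almost all indices of each depth, and for all but finitely many indices of depth one. For every index without exception, we prove that an interval of length $L$ contains at most $L^{o(1)}$ integers at which the sum is $p$-integral. The results hold for cyclotomic sums. They are obtained by extending Jarossay's limit of the iterated harmonic Frobenius to a $p$-adic function of a real variable.
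\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Cyclotomic multiple harmonic sums, the Frobenius and $p$-integrality}

Let $p$ be a prime number and $N$ a positive integer prime to $p$. Let $K=\mathbb{Q}_p(\mu_N)$, and let $q=p^f$ be the cardinality of its residue field. We normalize the valuation by $v(p)=1$ and put $|x|=p^{-v(x)}$.

A \emph{letter} is a pair $a=(k,\xi)$, where the \emph{exponent} $k$ is a positive integer and $\xi\in\mu_N(K)$. A \emph{word} $w=(k_1,\xi_1)\cdots(k_d,\xi_d)$ has depth $d$ and weight $\kappa=\wt(w)=k_1+\dots+k_d$. Its cyclotomic multiple harmonic sums are
\begin{equation}\label{eq:H}
H_n(w)=\sum_{0<m_1<\dots<m_d\leq n}\frac{\xi_1^{m_1}\cdots\xi_d^{m_d}}{m_1^{k_1}\cdots m_d^{k_d}} .
\end{equation}

These numbers compute the crystalline Frobenius of the pro-unipotent fundamental groupoid of $\mathbb{P}^1-\{0,\mu_N,\infty\}$ \cite{J1}. In \cite{J2}, Jarossay iterates the Frobenius and shows that $q^{\alpha\kappa}H_{q^\alpha-1}(w)$ is a power series in $q^\alpha$. Its constant term is an infinite sum of $p$-adic periods attached to the Frobenius-invariant path. He observes that finer information on the dynamics depends on the non-vanishing and the valuations of such infinite sums. He also begins the study of (\ref{eq:H}) as a function of an arbitrary integer $n$ (\cite{J2}, \S3.3).

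For arbitrary $n$, the basic problem is a conjecture of Zhao (\cite{Z}, Conjecture 1.2), stated for $N=1$:
\begin{center}
\emph{for every $p$ and every non-empty word $w$, only finitely many $H_n(w)$ are $p$-integral.}
\end{center}
The case of the harmonic numbers is the conjecture of Eswarathasan--Levine \cite{EL} and Boyd \cite{B}; see \cite{CCG} for recent computations. Zhao settles the case of depth one for $p\leq7$, and the case $p=2$, $k_1=\dots=k_d\geq2$, $d\leq20$. He checks finitely many other pairs $(p,w)$ by computer. For harmonic numbers, the number of $n\leq x$ with $p\mid H_n$ was bounded by Sanna \cite{Sa}, and then by Wu and Chen \cite{WC}, who obtain $3x^{2/3+1/(25\log p)}$. The words with all exponents equal to $1$, which correspond to Stirling numbers, are studied in \cite{LS}.

Our question is how much $p$-adic cancellation can take place in (\ref{eq:H}).

\subsection{Principles of the study}

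The limit of $q^{\alpha\kappa}H_{q^\alpha-1}(w)$ can be written as a sum of the shape (\ref{eq:H}) in which the $m_i$ run over the elements of $\mathbb{Z}[1/p]$ in the real interval $(0,1)$. Replacing this interval by $(0,\theta]$ gives a function $\theta\mapsto X_\theta(w)$ from $(0,\infty)$ to $K$ (\S1). It governs $H_n(w)$ for all large $n$, and we study it in two ways.

(a) To prove that $X_\theta(w)$ stays away from $0$, we isolate the terms of largest absolute value (\S2). As $\theta$ varies, they form only finitely many finite sums. We bound these from below by reduction modulo $p$, by the theorem on sums of $S$-units, or by $p$-adic interpolation in an exponent.

(b) To bound the level sets of $X_\theta(w)$ for an arbitrary word, we use the expansion in base $q$ (\S3, \S4). Suppose that two integers give the same value, and that their digits agree up to a certain position and then separate. We show that the digits which follow the separation essentially determine those which precede it. This is incompatible with positive entropy.

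In (b), the sums of depth one play the role of the series which define solenoidal attractors in real dynamics. The use of transversality for such series goes back to Tsujii \cite{T}. Gao and Shen \cite{GS} use analyticity to force zero entropy in a related real problem, and the conclusion is of the type proved by Shmerkin \cite{Sh} for self-similar measures. We use no result of these papers.

\subsection{A few definitions}

For $n\geq d$, let
\[
M_n(w)=\max_{0<m_1<\dots<m_d\leq n}\ \sum_{i=1}^d k_i\,v(m_i),
\qquad
D_n(w)=v\big(H_n(w)\big)+M_n(w)\in[0,\infty].
\]
We call $D_n(w)$ the \emph{defect}; it measures the cancellation in (\ref{eq:H}). Taking the $m_i$ to be the first $d$ multiples of a power of $p$ gives
\[
\kappa\lfloor\log_p(n/d)\rfloor\leq M_n(w)\leq\kappa\log_pn .
\]
We say that a non-empty word $w$ is \emph{tame} if $D_n(w)$ is bounded for large $n$, that is, if
\[
v\big(H_n(w)\big)=-\kappa\log_pn+O(1)\qquad(n\to\infty).
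\]
A tame word satisfies Zhao's conjecture.

We write $\log^*x$ for the number of times the logarithm must be applied to $x$ to reach a number $\leq1$.

\subsection{Results}

The first three parts of the theorem, proved in \S2, give three families of tame words. The last part, proved in \S3 and \S4, concerns all words.

\begin{Theorem}
Let $p$ be a prime number and $d\geq1$.

(i) (large exponents) Let $\delta,\varepsilon>0$. For all but finitely many words $w$ of depth $d$ such that $k_i\geq\delta\kappa$ for all $i$, we have
\begin{equation}\label{eq:main1}
D_n(w)\leq\varepsilon\kappa\qquad\text{for all }n\geq d,
\end{equation}
and $H_n(w)$ is $p$-integral only if $n<\max(p,d)$.

(ii) (last exponent) Let $u$ be any word of depth $d-1$ and let $\xi\in\mu_N(K)$. The number of $k\leq x$ such that the word $u\,(k,\xi)$ is not tame is $O(\log^*x)$ as $x\to\infty$.

(iii) (roots of unity) Let $k_1,\dots,k_d$ be any positive integers. There is a constant $C$, independent of $N$, such that all but at most $CN^{d-1}$ of the $N^d$ words with these exponents satisfy
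\begin{equation}\label{eq:main3}
D_n(w)=0\qquad\text{for all }n\geq d .
\end{equation}

(iv) (all words) Let $w$ be any word of depth $d$ and let $\varepsilon>0$. There is a constant $C$ such that, for every set $I$ of $L$ consecutive non-negative integers, every $c\in K$ and every real $B$ with $1\leq B\leq L$,
\begin{equation}\label{eq:main4}
\#\big\{n\in I : |H_n(w)-c|\leq B^{\kappa}\big\}\leq C\,B\,(L/B)^{\varepsilon}.
\end{equation}
\end{Theorem}

The tuples of exponents in $[1,x]^d$ which fail the condition of (i) have proportion $O(\delta)$. Hence, \emph{for every $p$ and every depth, Zhao's conjecture holds for a set of indices of density one. In depth one it holds for all but finitely many weights.} By (iv) with $B=1$ and $c=0$, for every non-empty word there are at most $x^{o(1)}$ integers $n\leq x$ such that $H_n(w)$ is $p$-integral.

In \S5 we return to the Frobenius. For the words of (i), (ii) and (iii), the infinite sums of $p$-adic periods of \cite{J2} are non-zero, and in cases (i) and (iii) we obtain their valuations, respectively up to $\varepsilon\kappa$ and exactly. For every non-empty word, the set of values of $X_\theta(w)$ has Hausdorff dimension exactly $1/k_d$.

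The theorem falls short of the full conjecture. In particular, it does not prove finiteness for the harmonic numbers, and the finite exceptional set in (i) is not effective. Tameness itself does not always hold: by Zhao's study of the indices $(s,1)$ in \cite{Z}, it fails for them when $p=2$. We prove nothing about the non-vanishing of a prescribed $p$-adic multiple zeta value.

\section{Preliminaries}

We collect the elementary identities for multiple harmonic sums, define the function $X_\theta(w)$, and state the one Diophantine result that we need.

\subsection{Splitting and scaling}

For integers $0\leq n\leq n'$, let $H_{n,n'}(w)$ be the sum (\ref{eq:H}) taken over $n<m_1<\dots<m_d\leq n'$. All sums attached to the empty word are equal to $1$. Cutting the domain of summation at $n$ gives
\begin{equation}\label{eq:split}
H_{n'}(w)=\sum_{w=uu'}H_n(u)\,H_{n,n'}(u').
\end{equation}

A \emph{block of height $j$} is a set $\{bq^j,\dots,(b+1)q^j-1\}$, where $b$ and $j$ are non-negative integers. If $n\leq n'$ lie in one block of height $j$, then no integer of $(n,n']$ is divisible by $q^j$, so that
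\begin{equation}\label{eq:block}
|H_{n,n'}(u)|\leq q^{j\wt(u)}\qquad\text{for every word }u.
\end{equation}

\begin{Lemma}\label{lem:scale}
Let $a=(k,\xi)$ be a letter. If $|H_{n,n'}(a)|\leq q^{jk}$, then $|H_{\lfloor n/q^j\rfloor,\lfloor n'/q^j\rfloor}(a)|\leq1$.
\end{Lemma}

\begin{proof}
Since $\xi^q=\xi$, the multiples of $q^j$ contribute $q^{-jk}H_{\lfloor n/q^j\rfloor,\lfloor n'/q^j\rfloor}(a)$ to $H_{n,n'}(a)$. Each of the other terms has absolute value less than $q^{jk}$.
\end{proof}

\subsection{Multiple harmonic sums over $\mathbb{Z}[1/p]$}

Put $R=\mathbb{Z}[1/p]$. For $t\in R$ and $\xi\in\mu_N(K)$, we define $\xi^t$ by means of the ring homomorphism $R\to\mathbb{Z}/N\mathbb{Z}$. Thus $\xi^{qt}=\xi^t$.

\begin{Definition}
For a bounded real interval $I\subset(0,\infty)$, let
\[
X_I(w)=\sum_{\substack{t_1<\dots<t_d\\ t_i\in I\cap R}}\frac{\xi_1^{t_1}\cdots\xi_d^{t_d}}{t_1^{k_1}\cdots t_d^{k_d}}\ \in K,
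\qquad\text{and let}\quad X_\theta(w)=X_{(0,\theta]}(w).
\]
\end{Definition}

The valuation is bounded above on $I\cap R$, and only finitely many elements of $I\cap R$ have valuation above a given bound. So the terms tend to $0$ and the series converges unconditionally. In particular, $X_I(w)$ is continuous under increasing unions and decreasing intersections of intervals. We also have $X_{qI}(w)=q^{-\kappa}X_I(w)$.

\begin{Lemma}\label{lem:approx}
For $1\leq\theta<q$ and $m\geq0$, we have
\[
\big|\,q^{m\kappa}H_{\lfloor q^m\theta\rfloor}(w)-X_\theta(w)\,\big|\leq q^{\kappa-m}.
\]
Consequently, a non-empty word $w$ is tame if $\inf_{1\leq\theta<q}|X_\theta(w)|>0$.
\end{Lemma}

\begin{proof}
The first term is the part of $X_\theta(w)$ in which all $t_i$ lie in $q^{-m}\mathbb{Z}$. Each remaining term has a factor with $|t_i^{-k_i}|\leq q^{-m}$, and all factors satisfy $|t_l^{-k_l}|\leq q^{k_l}$. For the last assertion, take $\theta=n/q^m$ with $q^m\leq n<q^{m+1}$.
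\end{proof}

The last assertion is close to the Criterion Theorem of \cite{Z}. The same argument gives
\begin{equation}\label{eq:fixed}
X_{(0,1)}(w)=\lim_{\alpha\to\infty}q^{\alpha\kappa}H_{q^\alpha-1}(w).
\end{equation}
Thus $X_{(0,1)}(w)$ is the number $\har_{q,\infty}(w)$ of \cite{J2}, \S1.3.2 and \S2.1, up to a root of unity and a change of variables in the $\xi_i$. This identification is used only to interpret the result of \S5.1.

\begin{Lemma}\label{lem:nonzero}
For every word $u$, there is $t\in R\cap(0,1)$ such that $X_{(0,t)}(u)\neq0$.
\end{Lemma}

\begin{proof}
We use induction on the depth, the case of the empty word being clear. Let $u=u'(k,\xi)$, and let $t'$ be given by the statement for $u'$. Then
\[
X_{(0,t']}(u)-X_{(0,t')}(u)=X_{(0,t')}(u')\,\xi^{t'}t'^{-k}\neq0 .
\]
Moreover $X_{(0,t)}(u)\to X_{(0,t']}(u)$ when $t$ decreases to $t'$. So we can take either $t=t'$ or a slightly larger $t$.
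\end{proof}

\subsection{Sums of $S$-units}

We need the following consequence of the $p$-adic subspace theorem. It is Theorem 2 of Evertse \cite{E}, applied to $S$-units and to a single place.

\emph{Let $F\subset K$ be a number field, let $S$ be a finite set of places of $F$, and let $r\geq1$ and $\eta>0$. There is $c>0$ with the following property. If $x_1,\dots,x_r$ are algebraic integers of $F$ which are $S$-units, and if no non-empty subsum of $x_1+\dots+x_r$ vanishes, then}
\[
|x_1+\dots+x_r|\geq c\,\max_i|x_i|\cdot\|x\|^{-\eta},
\]
\emph{where $\|x\|$ is the largest complex modulus of a conjugate of one of the $x_i$.}

If we assume only that $x_1+\dots+x_r\neq0$, we can remove a maximal vanishing subsum. For a suitable $c>0$, this gives
\begin{equation}\label{eq:evertse}
|x_1+\dots+x_r|\geq c\,\min_i|x_i|\cdot\|x\|^{-\eta}.
\end{equation}

\section{The dominant terms}

We prove (i) in \S2.1, (ii) in \S2.2 and (iii) in \S2.3.

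Let $\mathcal{C}$ be the set of strictly increasing $d$-tuples $t=(t_1,\dots,t_d)$ in $R\cap(0,q)$. For $\mathbf{k}=(k_1,\dots,k_d)\in\mathbb{R}_{>0}^d$, put $\sigma_{\mathbf{k}}(t)=\sum_ik_iv(t_i)$. If $k_i\geq\delta\kappa$ for all $i$, where $\kappa=\sum_ik_i$, then
\begin{equation}\label{eq:proper}
\kappa^{-1}\sigma_{\mathbf{k}}(t)\leq f+\delta\min\big(0,v(t_1),\dots,v(t_d)\big).
\end{equation}
Hence $\kappa^{-1}\sigma_{\mathbf{k}}(t)\to-\infty$ as $t$ leaves the finite subsets of $\mathcal{C}$, uniformly in such $\mathbf{k}$.

\subsection{Large exponents}

Suppose that (\ref{eq:main1}) fails for infinitely many words. Then there is a sequence of pairs $(w,n)$ with $n\geq d$, $k_i\geq\delta\kappa$, $\kappa\to\infty$ and $D_n(w)>\varepsilon\kappa$. All limits below are taken along this sequence.

Let $m$ be such that $q^m\leq n<q^{m+1}$. Let $\mathcal{C}_n\subset\mathcal{C}$ be the set of tuples $(m_1/q^m,\dots,m_d/q^m)$ with $0<m_1<\dots<m_d\leq n$. Put $x_t=\prod_i\xi_i^{t_i}t_i^{-k_i}$. Then $v(x_t)=-\sigma_{\mathbf{k}}(t)$, and
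\begin{equation}\label{eq:defect}
D_n(w)=v\Big(\sum_{t\in\mathcal{C}_n}x_t\Big)+\max_{t\in\mathcal{C}_n}\sigma_{\mathbf{k}}(t).
\end{equation}

\subsubsection{Reduction to a fixed finite sum}

After passing to a subsequence, the $\xi_i$ are constant and $\mathbf{k}/\kappa$ tends to some $\mathbf{l}\in[\delta,1]^d$. Since $\mathcal{C}$ is countable, we may also assume that the characteristic function of $\mathcal{C}_n$ converges pointwise to that of a set $\mathcal{C}_\infty$. This set is non-empty. Indeed, we may assume that $n$ is constant or tends to infinity, and in the second case $\mathcal{C}_\infty$ contains all $t\in\mathcal{C}$ with $t_d\leq1$.

By (\ref{eq:proper}), the function $\sigma_{\mathbf{l}}$ attains a maximum $\sigma^*$ on $\mathcal{C}_\infty$, on a finite set $\mathcal{L}$. By the uniformity in (\ref{eq:proper}), there is $\gamma>0$ such that, far enough in the sequence, we have $\mathcal{L}\subset\mathcal{C}_n$ and
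\begin{equation}\label{eq:gap}
\sigma_{\mathbf{k}}(t)=\kappa\sigma^*+o(\kappa)\quad(t\in\mathcal{L}),
\qquad
\sigma_{\mathbf{k}}(t)\leq\kappa(\sigma^*-\gamma)\quad(t\in\mathcal{C}_n-\mathcal{L}).
\end{equation}
Put $\Sigma=\sum_{t\in\mathcal{L}}x_t\in\mathbb{Q}(\mu_N)$.

\subsubsection{Non-vanishing of the finite sum}

For $t,t'\in\mathcal{C}$, let $t\wedge t'$ and $t\vee t'$ be the coordinatewise minimum and maximum. Each $\mathcal{C}_n$ is stable under these two operations, and so is $\mathcal{C}_\infty$. We have
\[
\sigma_{\mathbf{l}}(t\wedge t')+\sigma_{\mathbf{l}}(t\vee t')=\sigma_{\mathbf{l}}(t)+\sigma_{\mathbf{l}}(t'),
\]
so $\mathcal{L}$ is stable as well. It therefore has a least element $t^0$.

If $t\in\mathcal{L}-\{t^0\}$, then $t_l\geq t_l^0$ for all $l$, with strict inequality for some index $i$. In any complex embedding, $x_t/x_{t^0}$ then has modulus at most $(t_i^0/t_i)^{\delta\kappa}$, which tends to $0$. Thus $\Sigma\neq0$ far enough in the sequence.

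\subsubsection{Conclusion}

Choose a positive integer $\Lambda$ such that $\Lambda/t_i\in\mathbb{Z}$ for all $t\in\mathcal{L}$ and all $i$. The numbers $\Lambda^\kappa x_t$, $t\in\mathcal{L}$, are algebraic integers. They are $S$-units for a fixed $S$, and their conjugates have modulus $e^{O(\kappa)}$. Since $\eta$ is arbitrary in (\ref{eq:evertse}), we get
\[
v(\Sigma)\leq-\kappa\sigma^*+o(\kappa).
\]
By (\ref{eq:gap}), the terms with $t\in\mathcal{C}_n-\mathcal{L}$ eventually have larger valuation than $\Sigma$. So (\ref{eq:defect}) gives $D_n(w)=o(\kappa)$, a contradiction. This proves (\ref{eq:main1}).

If $n\geq\max(p,d)$, some increasing $d$-tuple in $[1,n]$ contains $p$, so that $M_n(w)\geq\delta\kappa$. Applying (\ref{eq:main1}) with $\varepsilon<\delta$ gives $v(H_n(w))<0$. This finishes the proof of (i).

\begin{Remark}
The bound $\varepsilon\kappa$ cannot be replaced by a constant. As noted in \cite{Z}, the sums $1+2^{-k}+3^{-k}+4^{-k}$ are divisible by arbitrarily high powers of $11$.
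\end{Remark}

\subsection{The last exponent}

Now the first $d-1$ letters are fixed and arbitrary. The dominant sums then have coefficients in $K$ which are not known to be algebraic, and we replace \S1.3 by the following lemma.

\begin{Lemma}\label{lem:logstar}
Let $n_1,\dots,n_r$ be distinct positive integers prime to $p$, let $c_1,\dots,c_r\in K^\times$, and let $E(k)=\sum_ic_in_i^{-k}$. For any $C_1>0$, the number of positive integers $k\leq x$ with $|E(k)|\leq C_1p^{-k}$ is $O(\log^*x)$.
\end{Lemma}

\begin{proof}
Fix a residue class $k=b+2(p-1)z$. The function $z\mapsto E(b+2(p-1)z)$ is given by a power series which converges on the closed unit disc. It is non-zero by the Vandermonde determinant, since the numbers $n_i^{2(p-1)}$ are distinct. By Weierstrass preparation, its absolute value is $c\prod_{l=1}^M|z-z_l|$, where $c>0$ and the $z_l$ lie in $\overline{K}$.

If $M=0$, the inequality has finitely many solutions. Otherwise each solution satisfies $|z-z_l|\leq C_2p^{-k/M}$ for some $l$. If $k<k'$ are two solutions with the same $b$ and $l$, then $|z'-z|\leq C_2p^{-k/M}$, whence $k'-k\geq p^{k/M}/C_2$. A sequence with this growth has $O(\log^*x)$ terms up to $x$.
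\end{proof}

Let us prove (ii). For $t\in R\cap(0,q)$, put $c(t)=\xi^tX_{(0,t)}(u)$. Then $|c(t)|\leq C_1:=q^{\wt(u)}$, and
\begin{equation}\label{eq:last}
X_\theta\big(u\,(k,\xi)\big)=\sum_{t\in R\cap(0,\theta]}c(t)\,t^{-k}.
\end{equation}
By Lemma \ref{lem:nonzero}, there is $t_0<1$ with $c(t_0)\neq0$.

For $1\leq\theta<q$, consider the $t\leq\theta$ with $c(t)\neq0$. Let $e$ be their largest valuation, and let $T$ be the set of those which have valuation $e$. Since $e\geq v(t_0)$, only finitely many sets $T$ occur as $\theta$ varies, and they do not depend on $k$. Put
\[
E_T(k)=\sum_{t\in T}c(t)\,(p^{-e}t)^{-k}.
\]
The numbers $p^{-e}t$ are distinct positive integers prime to $p$. By (\ref{eq:last}),
\[
\big|\,p^{ek}X_\theta\big(u\,(k,\xi)\big)-E_T(k)\,\big|\leq C_1p^{-k}.
\]
If $|E_T(k)|>C_1p^{-k}$ for all $T$, then $|X_\theta(u\,(k,\xi))|$ takes finitely many values on $[1,q)$, none of them zero. The word is then tame by Lemma \ref{lem:approx}. Lemma \ref{lem:logstar} bounds the number of remaining $k$. This proves (ii).

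\subsection{Roots of unity}

To get a constant independent of $N$, we rescale by powers of $p$. Let $n\geq d$, with $p^m\leq n<p^{m+1}$. Let $\mathcal{L}_n$ be the set of tuples $(m_1/p^m,\dots,m_d/p^m)$ for which the maximum defining $M_n(w)$ is attained. It depends on the exponents, but not on the $\xi_i$ or on $N$.

These tuples have coordinates in $(0,p)$, and $\sigma_{\mathbf{k}}=M_n(w)-m\kappa$ on them. This is bounded below independently of $n$. Hence only finitely many sets $\mathcal{L}$ occur among the $\mathcal{L}_n$. Choose $e$ such that all their coordinates lie in $p^{-e}\mathbb{Z}$, and put
\[
P_{\mathcal{L}}=\sum_{t\in\mathcal{L}}\ \prod_{i=1}^d\big(p^{-v(t_i)}t_i\big)^{-k_i}Z_i^{\,p^et_i}\ \in\mathbb{F}_p[Z_1,\dots,Z_d].
\]
The monomials are distinct and the coefficients are non-zero, so $P_{\mathcal{L}}\neq0$. We have
\[
p^{M_n(w)}H_n(w)\equiv P_{\mathcal{L}_n}\big(\xi_1^{p^{m-e}},\dots,\xi_d^{p^{m-e}}\big)\pmod p .
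\]
Since the coefficients lie in $\mathbb{F}_p$, the right-hand side is a Frobenius conjugate of $P_{\mathcal{L}_n}(\xi_1,\dots,\xi_d)$.

Thus (\ref{eq:main3}) holds as soon as the polynomial $P=\prod_{\mathcal{L}}P_{\mathcal{L}}$ does not vanish at $(\xi_1,\dots,\xi_d)$ modulo $p$. Reduction modulo $p$ is injective on $\mu_N(K)$, so there are at most $(\deg P)N^{d-1}$ exceptions. This proves (iii).

\begin{Example}
In depth one the polynomials are $\sum_{i=1}^bi^{-k}Z^i$ with $1\leq b\leq p-1$. If $\xi$ has degree at least $p-1$ over $\mathbb{Q}_p$, we get $v\big(\sum_{i=1}^n\xi^ii^{-k}\big)=-k\lfloor\log_pn\rfloor$ for all $k,n\geq1$.
\end{Example}

\section{Level sets in depth one}

In this section we fix a letter $a=(k,\xi)$. Constants may depend on $p$, $q$ and $k$.

\subsection{Clusters and transversality}

\begin{Definition}
A \emph{cluster of height $m$} is a subset $A$ of a block of height $m$ such that $|H_{n,n'}(a)|\leq1$ for all $n<n'$ in $A$. Let $\mathcal{N}_a(m)$ be the largest cardinality of a cluster of height $m$, over all blocks.
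\end{Definition}

By Lemma \ref{lem:scale}, the map $n\mapsto\lfloor n/q^j\rfloor$ sends a cluster of height $m$ to a cluster of height $m-j$. Its fibers are clusters of height $j$. Hence $\mathcal{N}_a$ is submultiplicative, and we can put
\[
\lambda=\lim_{m\to\infty}\frac{\log_q\mathcal{N}_a(m)}{m}=\inf_{m\geq1}\frac{\log_q\mathcal{N}_a(m)}{m}\in[0,1].
\]

Let $n<n'$ be two elements of a cluster, and let $j\geq1$ be the least height of a block containing both. We can write
\[
n=q^j(x+\theta),\qquad n'=q^j(x+\theta'),
\]
where $x$ is a non-negative integer, $\theta,\theta'\in q^{-j}\mathbb{Z}\cap[0,1)$ and $\lfloor q\theta\rfloor<\lfloor q\theta'\rfloor$. The digits of $x$ in base $q$ are the common leading digits of $n$ and $n'$. For $1\leq r\leq j$, put
\[
F_r(Z)=\sum_{t\in q^{-r}\mathbb{Z},\ \theta<t\leq\theta'}\xi^t(Z+t)^{-k}.
\]
This depends only on the first $r$ digits of $\theta$ and $\theta'$. Every $t$ in the sum lies in $(0,1)$, so $|t|\geq p$. Hence $F_r$ and its divided derivatives $F_r^{[l]}=F_r^{(l)}/l!$ are power series whose coefficient of degree $s$ has absolute value at most $p^{-s}$. Moreover,
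\begin{equation}\label{eq:trunc}
|F_j^{[l]}(x)-F_r^{[l]}(x)|<q^{-r}\qquad\text{for all }l\geq0.
\end{equation}
We attach to the pair $\{n,n'\}$ the numbers
\[
\rho_l=-\log_q|F_j^{[l]}(x)|\in[0,\infty],\qquad0\leq l\leq p-1.
\]
Since $H_{n,n'}(a)=q^{-jk}\xi^xF_j(x)$, we have $\rho_0\geq j$.

\begin{Lemma}\label{lem:trans}
There is a constant $C_0$ with the following property. Let $0<\eta<1/2$ and $C_0/\eta\leq r\leq j$. There is a set $\mathcal{Z}\subset\mathcal{O}_K$ with at most $C_0$ elements, depending only on the first $r$ digits of $\theta$ and $\theta'$, such that, if no $\rho_l$ lies in $[\eta r,r]$, then
\[
|x-z|\leq q^{-(1-\eta)r}\qquad\text{for some }z\in\mathcal{Z}.
\]
\end{Lemma}

\begin{proof}
Let $e\geq1$ be minimal such that $T=(\theta,\theta']\cap p^{-e}\mathbb{Z}$ is non-empty. We have $e\leq f$, and $T$ depends only on the first digits of $\theta$ and $\theta'$. The numbers $p^et$, $t\in T$, are consecutive integers prime to $p$. So there are at most $p-1$ of them, and they are distinct modulo $p$.

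For all $z\in\mathcal{O}_K$ and $1\leq r'\leq j$, we have
\[
F_{r'}^{[l]}(z)\in\binom{-k}{l}\,p^{e(k+l)}\Big(\sum_{t\in T}\xi^t(p^et)^{-k-l}+p\,\mathcal{O}_K\Big).
\]
By the Vandermonde determinant, the sum over $T$ is a unit for some $l\in\{1,\dots,p-1\}$. Let $l^*$ be the least such $l$. Then
\begin{equation}\label{eq:lower}
|F_{r'}^{[l^*]}(z)|\geq c_0:=q^{-k-p}\min_{1\leq l<p}\Big|\binom{-k}{l}\Big|>0 .
\end{equation}

Let $\mathcal{Z}$ be the set of zeros in $\mathcal{O}_K$ of the series $F_r^{[l]}$, $0\leq l<l^*$. The coefficient of degree $l^*-l$ of $F_r^{[l]}$ is $\binom{l^*}{l}F_r^{[l^*]}(0)$. It has absolute value at least $c_0$, because $l^*<p$. By Strassman's theorem, each of these series has at most $\log_p(1/c_0)$ zeros in $\mathcal{O}_K$. We take $C_0=p\log_p(1/c_0)$.

We have $\rho_0\geq r$, and $\rho_{l^*}<\eta r$ by (\ref{eq:lower}). If no $\rho_l$ lies in $[\eta r,r]$, there is therefore $l<l^*$ with $\rho_l>r$ and $\rho_{l+1}<\eta r$. Put $G=F_r^{[l]}$, so that $G'=(l+1)F_r^{[l+1]}$, where $l+1$ is a unit. By (\ref{eq:trunc}), we have $|G(x)|<q^{-r}$ and $|G'(x)|>q^{-\eta r}$. Since $\eta<1/2$, Hensel's lemma gives a zero $z\in\mathcal{O}_K$ of $G$ with $|x-z|\leq q^{-(1-\eta)r}$.
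\end{proof}

\subsection{Vanishing of the entropy}

We write $\Ent$ for Shannon entropy, computed with logarithms to the base $q$.

\begin{Proposition}\label{prop:entropy}
We have $\lambda=0$; that is, $\mathcal{N}_a(m)=q^{o(m)}$.
\end{Proposition}

\begin{proof}
Suppose that $\lambda>0$. Put $\eta=\lambda/8$, and choose $\ell$ such that
\[
\lambda\ell\geq1/\eta,\qquad\log_q\mathcal{N}_a(\ell)\leq(1+\eta)\lambda\ell .
\]
For each $m$, let $n$ be uniformly distributed on a cluster of height $m$ with $\mathcal{N}_a(m)$ elements. Write
\[
n=bq^m+\omega_1q^{m-1}+\dots+\omega_m,\qquad0\leq\omega_i<q,
\]
and let $\omega_{(i,i']}=(\omega_{i+1},\dots,\omega_{i'})$. For each $i$, let $n^{(i)}$ be a second sample of $n$ which has the same digits $\omega_{(0,i]}$ and is conditionally independent of $n$ given these digits.

Below, an average over $i$ is taken over those $i\in[0,m]$ for which the expression is defined. This omits a number of values which is bounded as $m\to\infty$. By the chain rule and the inequality $\Ent(n)\geq\lambda m$, we have for each fixed $r$
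\begin{equation}\label{eq:cond}
\operatorname{avg}_i\Ent\big(\omega_{(i,i+r]}\mid\omega_{(0,i]}\big)\geq\lambda r-o(1)\qquad(m\to\infty).
\end{equation}

(a) \emph{The two samples usually separate within $\ell$ digits.} Given $\omega_{(0,i]}$, the word $\omega_{(i,i+\ell]}$ takes at most $\mathcal{N}_a(\ell)$ values, by Lemma \ref{lem:scale}. Let $\pi$ be the largest conditional probability of one value. The entropy of this conditional law is at most $1+(1-\pi)\log_q\mathcal{N}_a(\ell)$. The conditional probability that $n$ and $n^{(i)}$ agree in these $\ell$ digits is at most $\pi$.

Let $\bar\pi$ be the average over $i$ of the expectation of $\pi$. Then (\ref{eq:cond}) gives
\[
\lambda\ell-o(1)\leq1+(1-\bar\pi)(1+\eta)\lambda\ell,
\]
and therefore $\bar\pi\leq2\eta+o(1)$.

(b) \emph{Passage to a limit.} If $n$ and $n^{(i)}$ separate within $\ell$ digits after the position $i$, let $\rho\in[0,\infty]^p$ be the vector attached to this pair in \S3.1. Otherwise let $\rho=0$. We choose a subsequence of integers $m$ along which the law of $\rho$, averaged over $i$, converges weakly to a probability measure $\nu$ on $[0,\infty]^p$. We may also assume that, for each $r$,
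\[
\operatorname{avg}_i\Ent\big(\omega_{(i,i+r]}\big)\longrightarrow h(r)
\]
for some number $h(r)\in[0,r]$.

The sequence $h$ is subadditive, so $h(r)/r$ converges and
\begin{equation}\label{eq:mutual}
2h(r)-h(2r)=o(r)\qquad(r\to\infty).
\end{equation}
Let $\beta(r)$ be the $\nu$-measure of the closed set of vectors having a coordinate in $[\eta r,r]$. A given vector belongs to only finitely many of these sets, so $\beta(r)\to0$.

(c) \emph{The following digits determine the preceding ones.} Fix a large $r$ and put $r'=r-\ell$. For $r\leq i\leq m-r$, let
\[
U=\omega_{(i-r,i]},\qquad W=\omega_{(i,i+r]},
\]
and let $W'$ be the analogue of $W$ for $n^{(i)}$. Let $\mathcal{G}$ be the event that $n$ and $n^{(i)}$ first differ at a position $i+s+1$ with $0\leq s<\ell$, and that no coordinate of $\rho$ lies in $[\eta r',r']$. By (a) and (b),
\[
\limsup_m\ \operatorname{avg}_i\mathbb{P}(\mathcal{G}^c)\leq2\eta+\beta(r').
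\]

On $\mathcal{G}$, the pair $(W,W')$ determines $s$ and the first $r'$ digits of $\theta$ and $\theta'$. Also $j=m-i-s\geq r'$. By Lemma \ref{lem:trans}, there remain at most $C_0$ possibilities for the last $\lfloor(1-\eta)r'\rfloor$ digits of $x$. These are the digits $\omega_{i+s},\omega_{i+s-1},\dots$, and they include all but at most $\eta r+2\ell+1$ of the digits of $U$. Conditioning on whether $\mathcal{G}$ occurs, we get
\begin{equation}\label{eq:past}
\Ent(U\mid W,W')\leq\eta r+2\ell+2+\log_qC_0+r\,\mathbb{P}(\mathcal{G}^c).
\end{equation}

(d) \emph{Conclusion.} The words $W$ and $W'$ are independent and identically distributed given $\omega_{(0,i]}$, and $U$ is a part of $\omega_{(0,i]}$. Hence
\[
\Ent(U,W)+\Ent\big(W\mid\omega_{(0,i]}\big)\leq\Ent(U,W,W')\leq2\Ent(W)+\Ent(U\mid W,W').
\]
We average over $i$ and let $m\to\infty$. By (\ref{eq:cond}) and (\ref{eq:past}),
\[
h(2r)+\lambda r\leq2h(r)+\big(3\eta+\beta(r')\big)r+2\ell+2+\log_qC_0 .
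\]
Dividing by $r$ and using (\ref{eq:mutual}), we obtain $\lambda\leq3\eta=3\lambda/8$, a contradiction.
\end{proof}

\section{Level sets in arbitrary depth}

We prove (iv). At all but boundedly many scales, a coincidence between two sums of depth $d$ forces a coincidence between two sums of depth one.

\subsection{Reduction to depth one}

Let $w=a_1\cdots a_d$ with $a_i=(k_i,\xi_i)$ and $d\geq1$. For $0\leq l\leq d$, let $w_l=a_1\cdots a_l$ and $\kappa_l=\wt(w_l)$.

\begin{Proposition}\label{prop:depth}
For every $\varepsilon>0$, there is a constant $C$ with the following property. Let $c\in K$ and $0\leq j_0\leq m$. Let $A$ be a subset of a block of height $m$ whose elements $n$ satisfy
\begin{equation}\label{eq:hyp}
|H_n(w)-c|\leq\max_{0\leq l<d}|H_n(w_l)|\,q^{j_0(\kappa-\kappa_l)}.
\end{equation}
Then $A$ meets at most $Cq^{\varepsilon(m-j_0)}$ blocks of height $j_0$.
\end{Proposition}

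\begin{proof}
By Proposition \ref{prop:entropy}, we can choose $s\geq1$ such that
\[
(d+1)\max_i\mathcal{N}_{a_i}(s)\leq q^{\varepsilon s}.
\]
After increasing $m$ by less than $s$, we have $m=j_0+Js$ for an integer $J\geq0$. We call $j_0+s,j_0+2s,\dots,m$ the \emph{scales}.

Put $y_l(n)=H_n(w_l)$ for $l<d$, and $y_d(n)=H_n(w)-c$. Put
\[
z_l(n,j)=|y_l(n)|\,q^{-j\kappa_l},\qquad z(n,j)=\max_{0\leq l\leq d}z_l(n,j)\geq1 .
\]
We say that $l$ is \emph{dominant} for $n$ at the scale $j$ if $z_{l'}(n,j)\leq q^{-s\kappa}z_l(n,j)$ for all $l'\neq l$. We say that $j$ is \emph{bad} for $n$ if no index is dominant. Since $\kappa_d$ is the largest of the $\kappa_l$, (\ref{eq:hyp}) shows that $d$ is never dominant for $n\in A$.

If $j$ is bad for $n$, there are $l\neq l'$ such that $z_l(n,j)$ and $z_{l'}(n,j)$ are non-zero and the logarithm to the base $q$ of their ratio lies in $(-s\kappa,s\kappa)$. This logarithm is an affine function of $j$ with non-zero integer slope. So each pair $\{l,l'\}$ accounts for at most $2\kappa$ scales, and each $n$ has at most $\kappa d(d+1)$ bad scales.

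The \emph{type} of $n\in A$ records, for each scale, either the dominant index or the fact that the scale is bad. There are at most $(d+1)^J$ types. Let $A'$ be the set of elements of $A$ of one type.

Let $j$ be a scale at which this type has the dominant index $i-1$, with $1\leq i\leq d$. Let $n<n'$ be elements of $A'$ in one block of height $j$. By (\ref{eq:split}) and (\ref{eq:block}),
\[
z(n',j)=z_{i-1}(n',j)\leq z(n,j).
\]
By (\ref{eq:split}) again,
\[
y_{i-1}(n)\,H_{n,n'}(a_i)=y_i(n')-y_i(n)-\sum_{l<i-1}y_l(n)\,H_{n,n'}(a_{l+1}\cdots a_i);
\]
when $i=d$, the constant $c$ cancels. By dominance and (\ref{eq:block}), each term on the right has absolute value at most $q^{j\kappa_i-s\kappa}z(n,j)$. On the left, $|y_{i-1}(n)|=q^{j\kappa_{i-1}}z(n,j)$. Therefore
\[
|H_{n,n'}(a_i)|\leq q^{jk_i-s\kappa}\leq q^{(j-s)k_i}.
\]

By Lemma \ref{lem:scale}, the integers $\lfloor n/q^{j-s}\rfloor$, for $n\in A'$ in the given block, form a cluster of height $s$ for the letter $a_i$. So $A'$ meets at most $\mathcal{N}_{a_i}(s)$ blocks of height $j-s$ inside each block of height $j$. At a bad scale we use the trivial bound $q^s$.

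Multiplying over the scales and summing over the types, we see that $A$ meets at most
\[
(d+1)^J\,q^{s\kappa d(d+1)}\,\big(\max_i\mathcal{N}_{a_i}(s)\big)^J\leq q^{s\kappa d(d+1)}\,q^{\varepsilon(m-j_0)}
\]
blocks of height $j_0$.
\end{proof}

\subsection{End of the proof of the theorem}

In the situation of (iv), put $j_0=\lceil\log_qB\rceil$ and $m=\lceil\log_qL\rceil$. The set $I$ meets at most two blocks of height $m$. The inequality $|H_n(w)-c|\leq B^\kappa$ implies (\ref{eq:hyp}), because of the term $l=0$. By Proposition \ref{prop:depth}, the left-hand side of (\ref{eq:main4}) is at most
\[
2C\,q^{j_0}q^{\varepsilon(m-j_0)}\leq2Cq^{1+\varepsilon}\,B\,(L/B)^\varepsilon .
\]
This proves (iv).

\begin{Example}
Let $w$ consist of $d$ letters $(1,1)$, so that $n!\,H_n(w)$ is an unsigned Stirling number of the first kind. Leonetti and Sanna \cite{LS} conjecture that, for some $\gamma>0$, one has $v(H_n(w))<-\gamma\log_pn$ for all large $n$. For every $0<\gamma<d$, (iv) shows that this inequality fails for at most $x^{\gamma/d+o(1)}$ integers $n\leq x$.
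\end{Example}

\section{Consequences for the iterated Frobenius}

We first consider the limit (\ref{eq:fixed}), and then the limits obtained along arbitrary sequences of leading digits.

\subsection{Valuation of the fixed point}

For a non-empty word $w$, let
\[
\mu(w)=\min\Big\{-\sum_ik_iv(t_i)\ :\ t_i\in R,\ 0<t_1<\dots<t_d<1\Big\}.
\]

\begin{Corollary}
If $w$ is tame, then $X_{(0,1)}(w)\neq0$. If $w$ satisfies (\ref{eq:main1}), then
\[
\mu(w)\leq v\big(X_{(0,1)}(w)\big)\leq\mu(w)+\varepsilon\kappa .
\]
If $w$ satisfies (\ref{eq:main3}), then $v(X_{(0,1)}(w))=\mu(w)$.
\end{Corollary}

\begin{proof}
For large $\alpha$, we have $M_{q^\alpha-1}(w)=\alpha f\kappa-\mu(w)$. Thus $q^{\alpha\kappa}H_{q^\alpha-1}(w)$ has valuation $\mu(w)+D_{q^\alpha-1}(w)$. We conclude by (\ref{eq:fixed}).
\end{proof}

By \S1.2, these are non-vanishing and valuation statements for the infinite sums $\har_{q,\infty}(w)$ of \cite{J2}.

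\subsection{Dimension of the set of limits}

\begin{Corollary}
For every non-empty word $w$, the set $\{X_\theta(w):1\leq\theta<q\}\subset K$ has Hausdorff dimension $1/k_d$ for the distance $|x-y|$.
\end{Corollary}

\begin{proof}
By (\ref{eq:last}), the image of an interval $[bq^{-r},(b+1)q^{-r})\subset[1,q)$ lies in a ball of radius $O(q^{-rk_d})$. There are $O(q^r)$ such intervals, so the dimension is at most $1/k_d$.

By Lemma \ref{lem:nonzero} and the continuity and homogeneity noted in \S1.2, there is an interval $I\subset[1,q)$ of positive length on which $|X_\theta(w_{d-1})|$ is a constant $\gamma>0$. Fix $c\in K$ and $r\geq1$, and let $m$ be large in terms of $r$ and $\gamma$. Suppose that $\theta\in I$ satisfies
\[
|X_\theta(w)-c|\leq\gamma q^{-rk_d},
\]
and put $n=\lfloor q^m\theta\rfloor$. Lemma \ref{lem:approx}, applied to $w$ and to $w_{d-1}$, gives
\[
|H_n(w)-q^{-m\kappa}c|\leq\gamma q^{m\kappa-rk_d}=|H_n(w_{d-1})|\,q^{(m-r)k_d}.
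\]
This implies (\ref{eq:hyp}) with $j_0=m-r$, in a block of height $m+1$. By Proposition \ref{prop:depth}, $\lfloor q^r\theta\rfloor$ takes $O(q^{\varepsilon r})$ values, uniformly in $c$.

So the image under $\theta\mapsto X_\theta(w)$ of the Lebesgue measure on $I$ gives mass $O(q^{-(1-\varepsilon)r})$ to every ball of radius $\gamma q^{-rk_d}$. By the mass distribution principle, the dimension is at least $(1-\varepsilon)/k_d$, for every $\varepsilon>0$.
\end{proof}

\end{document}
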